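\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}
\newtheorem{question}[lemma]{Question}
\newcommand{\GN}{\mathcal{GN}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\ad}{\mathrm{Ad}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ol}{\overline}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}

\begin{document}

\title[Groupoid normalisers]{Groupoid normalisers of tensor products: Necessary and sufficient conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give necessary and sufficient conditions for the formula
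$$
\GN_{M_1\otimes M_2}(B_1\otimes B_2)''=\GN_{M_1}(B_1)''\otimes\GN_{M_2}(B_2)''
$$
for the groupoid normalisers of inclusions $B_i\subseteq M_i$ of von Neumann algebras with separable preduals. When $B_1'\cap M_1\subseteq B_1$, we compute the left hand side for every second inclusion. This replaces the atomicity hypothesis in a theorem of Fang, Smith and White by the optimal condition, which is automatic in the presence of a normal conditional expectation. With no restriction on relative commutants, we determine which pairs of inclusions with expectation satisfy the formula. Finally, for a class containing all inclusions with expectation and all type I subalgebras, one explicit test inclusion decides whether the formula holds for every second inclusion.
\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the interaction between tensor products and normalisers. For a unital inclusion $B\subseteq M$ of von Neumann algebras, write $\GN_M(B)$ for the set of \emph{groupoid normalisers}, the partial isometries $v\in M$ such that $B$ contains both $vBv^*$ and $v^*Bv$. The unitary ones form the group $\N_M(B)$, which Dixmier used to classify maximal abelian subalgebras (masas). The algebra generated by this group respects tensor products for masas in II$_1$ factors, by work of Chifan \cite{Chifan}, and for irreducible II$_1$ subfactors, by work of Smith, White and Wiggins \cite{SWW}. Fang, Smith, White and Wiggins \cite{FSWW} unified these results by proving
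\begin{equation}\label{GN}
\GN_{M_1\otimes M_2}(B_1\otimes B_2)''=\GN_{M_1}(B_1)''\otimes\GN_{M_2}(B_2)''
\end{equation}
when both $M_i$ are finite and both inclusions satisfy $B_i'\cap M_i\subseteq B_i$. Their theorem enters the recent solution by Cui and Ma \cite{CM} of Popa's problem on tensor products of maximal injective subalgebras. Fang, Smith and White then posed the following problem \cite[Question 1.1]{FSW}.

\begin{question}\label{Q}
(i) Which pairs of inclusions satisfy (\ref{GN})?

(ii) Which inclusions $B_1\subseteq M_1$ satisfy (\ref{GN}) for every $B_2\subseteq M_2$?
\end{question}

We call the inclusions in (ii) \emph{universal}. The main theorem of \cite{FSW} states that $B_1\subseteq M_1$ is universal if $B_1'\cap M_1$ equals the centre $Z(B_1)$ and is atomic. The same paper proves that the generator masa of a free group factor is universal. To our knowledge these are the strongest results available. In the negative direction there are two basic examples.

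\begin{example}\label{Ex}
Let $I=[0,1]$ and $A=L^\infty(I)\subseteq\BB(L^2(I))$. Then (\ref{GN}) fails for this masa together with the masa $A\oplus\CC\subseteq\BB(L^2(I)\oplus\CC)$ \cite[Example 1.2]{FSW}. It also fails for two copies of $\{\mathrm{diag}(\alpha,\alpha,\beta)\}\subseteq\mathbb M_3$ \cite[Example 1.1]{FSWW}.
\end{example}

We obtain necessary and sufficient conditions in three settings. Write $G=\GN_M(B)''$ and $\BB=\BB(\ell^2(\mathbb N))$.
\begin{itemize}
\item[(1)] \emph{One inclusion contains its relative commutant.} To any inclusion we attach an algebra $\wt G$, determined by
\begin{equation}\label{tildeG}
\GN_{M\otimes\BB(L^2(I))}(B\otimes A)''=\wt G\otimes\BB(L^2(I)),
\end{equation}
and a projection $z\in Z(B)$. The complement $1-z$ is the largest part of the inclusion which stably has $A\subseteq\BB(L^2(I))$ as a tensor factor. If $B_1'\cap M_1\subseteq B_1$, then for every second inclusion
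\begin{equation}\label{exact}
\GN_{M_1\otimes M_2}(B_1\otimes B_2)''=(\wt G_1\otimes\wt G_2)\cap\{z_1\otimes z_2\}'
\end{equation}
(Theorem \ref{Main}). This answers both parts of Question \ref{Q} in this setting (Corollary \ref{MainCor}). In particular $B_1\subseteq M_1$ is universal if and only if $z_1=1$. This condition holds when $Z(B_1)$ is atomic, and also when there is a normal conditional expectation onto $B_1$. Thus, for separable preduals, all the positive results above are special cases, and every masa in a finite von Neumann algebra is universal.

\item[(2)] \emph{One inclusion is split.} By this we mean that $B$ and $B'\cap M$ generate their tensor product over $Z(B)$. This is so if there is a faithful normal conditional expectation onto $B$, if $B$ is type I, or if $B'\cap M$ is atomic. We construct an abelian subalgebra $B_*$ of the hyperfinite II$_\infty$ factor $M_*$ such that a split inclusion is universal if and only if it satisfies (\ref{GN}) with $B_*\subseteq M_*$. For an \emph{arbitrary} inclusion, the same test decides whether (\ref{GN}) holds with all split inclusions. We also express the test by three intrinsic conditions (Theorem \ref{Test}).

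\item[(3)] \emph{Inclusions with faithful normal expectations.} Here we answer both parts of Question \ref{Q} with no hypothesis on relative commutants (Theorem \ref{Pairs} and Corollary \ref{ExpUniv}). A groupoid normaliser of $B\otimes1$ in $M\otimes\BB$ can rescale dimensions in $(B'\cap M)\otimes\BB$, and we let $\Lambda$ be the set of constants $t\ne1$ arising in this way. For finite $M_1$ and $M_2$, formula (\ref{GN}) holds if and only if $\Lambda_1\cap\Lambda_2=\emptyset$. For finite $M_1$, universality is equivalent to (\ref{GN}) for the single inclusion $\CC\subseteq\BB$.
\end{itemize}
Example \ref{Nonsplit} shows that the test in (2) does not detect universality for non-split inclusions. We do not characterise universality for these. As we explain there, doing so involves the cancellation problem for tensor products of factors.

Our starting point is the description in \cite{FSW} of $G'$ as a fixed point algebra in $B'$. In Section \ref{Prelim} we disintegrate this description over $Z(B)$. This produces an equivalence relation which for masas is that of Takesaki \cite{Tak63}. For masas in finite algebras, Hahn \cite{Hahn} and Brothier \cite{Brothier} showed that this relation is the orbit relation of the normaliser, and Brothier deduced Chifan's theorem from this. In general the classes are uncountable. The key step, in Section \ref{Discrete}, shows that whenever this is detected by a measure, the inclusion splits off a diffuse masa. Sections \ref{Tensor}, \ref{Split} and \ref{Exp} then treat (1), (2) and (3).

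Throughout, von Neumann algebras have separable preduals, Hilbert spaces are separable, inclusions are unital, and $\otimes$ is the von Neumann algebra tensor product.

\section{Preliminaries}\label{Prelim}

Fix an inclusion $B\subseteq M\subseteq\BB(H)$ and put
$$
N=M',\qquad P=B',\qquad C=B'\cap M=N'\cap P.
$$
Note that $G$ contains $B$ and $C$. Let $\Aut_N(P)$ be the group of automorphisms of $P$ fixing $N$ pointwise, and let $\ol N\subseteq P$ be its fixed point algebra. We need three facts from \cite[Theorem 3.4, Lemma 2.4, Proposition 2.1]{FSW}.
\begin{itemize}
\item[(F1)] $G'=\ol N$.
\item[(F2)] If $B$ is properly infinite, then $G=\N_M(B)''$.
\item[(F3)] If $a\in M$ and $aBa^*\cup a^*Ba\subseteq B$, then $a\in G$.
\end{itemize}
The right side of (\ref{GN}) always lies in the left side. So, by (F1), formula (\ref{GN}) is equivalent to
\begin{equation}\label{GNc}
\ol{N_1}\otimes\ol{N_2}\subseteq\ol{N_1\otimes N_2}.
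\end{equation}
Tensoring both $B$ and $M$ with $\BB$ leaves the pair $N\subseteq P$ unchanged, so we may take $B$ properly infinite when convenient. Recall that two faithful normal representations with properly infinite commutants are unitarily equivalent.

\begin{lemma}\label{Corner}
For each projection $p\in Z(B)$ we have $\GN_{pMp}(Bp)''=pGp$.
\end{lemma}
\begin{proof}
The set $\mathcal S$ of elements $a$ as in (F3) is closed under products and adjoints, so its span is weakly dense in $G$. The corresponding set for $Bp\subseteq pMp$ is $p\mathcal Sp$.
\end{proof}

We use direct integrals as in \cite[Section IV.8]{TakI}. Write $Z(B)=L^\infty(X,\mu)$ for a standard probability space, and decompose $P=\int^\oplus P_x\,d\mu(x)$. Fix self-adjoint generators $(n_k)_{k\ge1}$ of $N$. After discarding a null set, all fields are Borel, each $P_x$ is a factor with commutant $B_x$, we have $\|n_{k,x}\|\le\|n_k\|$, and the fibre of $C$ is $C_x=\{n_{k,x}:k\ge 1\}'\cap P_x$.

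\begin{definition}
An \emph{arrow} $x\to y$ is an isomorphism $\theta:P_x\to P_y$ with $\theta(n_{k,x})=n_{k,y}$ for all $k$. We write $x\simeq y$ if one exists. An element $a\in P$ is \emph{invariant at} $(x,y)$ if $\theta(a_x)=a_y$ for every arrow $\theta:x\to y$.

A \emph{partial transformation} is a Borel bijection $T$ between Borel subsets of $X$ which preserves the class of $\mu$ and satisfies $Tx\simeq x$. A \emph{coupling} is a finite Borel measure on $X\times X$ which is carried by the relation $\simeq$ and has both marginals absolutely continuous with respect to $\mu$.
\end{definition}

Taking $B$ properly infinite, all the $P_x$ act on one Hilbert space and every arrow has the form $\ad(u)$ for a unitary $u$. The triples $(x,y,u)$ which define arrows form a Borel set. Hence $\simeq$ is analytic, as is the set where a given $a$ is not invariant. The Jankov--von Neumann theorem \cite[18.1]{Kechris} lets us select arrows measurably. By uniqueness of the central decomposition, the isomorphisms $Pp\to Pq$, with $p,q\in Z(B)$, which send $np$ to $nq$ for all $n\in N$ are exactly those given by a partial transformation $T$ and a measurable field of arrows $x\to Tx$.

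Let $\lambda$ be Lebesgue measure on $I$. We use \emph{Rokhlin's theorem} \cite{Rokhlin} in the following form. If $f:(\Omega,\sigma)\to X$ is a Borel map on a standard finite measure space whose conditional measures are diffuse, then $(\Omega,\sigma)\cong(X\times I,f_*\sigma\times\lambda)$ modulo null sets, with $f$ becoming the first coordinate.

\begin{lemma}\label{Inv}
An element $a\in P$ lies in $\ol N$ if and only if, for every partial transformation $T$, it is invariant at $(x,Tx)$ for almost all $x$ in the domain of $T$.
\end{lemma}
\begin{proof}
Sufficiency follows from the description of $\Aut_N(P)$ above. If the condition fails, select arrows $\theta_x:x\to Tx$ with $\theta_x(a_x)\ne a_{Tx}$ on a non-null set $E$. Shrinking $E$, we may suppose that $T|_E$ is the identity or that $TE\cap E=\emptyset$. Use $\theta_x$ on $E$, the inverses of these arrows on $TE$ in the second case, and the identity elsewhere. This defines an element of $\Aut_N(P)$ which moves $a$.
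\end{proof}

Let $\wt N$ be the set of $a\in P$ which are invariant $\nu$-almost everywhere for every coupling $\nu$. The graph of a partial transformation carries a coupling, so $N\subseteq\wt N\subseteq\ol N$.

\begin{lemma}\label{Tilde}
For the pair $N\otimes1\subseteq P\otimes A$ we have $\ol{N\otimes1}=\wt N\otimes1$. Thus $\wt N$ is a von Neumann algebra, and $\wt G=\wt N'$ satisfies \textup{(\ref{tildeG})}.
\end{lemma}
\begin{proof}
This pair has base $X\times I$, and its fibre at $(x,s)$ is the original fibre at $x$. The graph measure of a partial transformation of $X\times I$ projects to a coupling on $X\times X$. Hence $\wt N\otimes1\subseteq\ol{N\otimes1}$ by Lemma \ref{Inv}.

Conversely, an element of $\ol{N\otimes1}$ is fixed by $\id\otimes\Aut(A)$, so has the form $a\otimes1$. Let $\nu$ be a coupling with marginals $\nu_1,\nu_2$. Apply Rokhlin's theorem to the two coordinate maps from $(X\times X\times I,\nu\times\lambda)$ to $X$. We obtain an isomorphism $(X\times I,\nu_1\times\lambda)\to(X\times I,\nu_2\times\lambda)$ whose graph measure projects to $\nu$. Modulo null sets this is a partial transformation, so $a$ is invariant $\nu$-almost everywhere by Lemma \ref{Inv}. The last assertion follows from (F1).
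\end{proof}

\section{The discrete part of an inclusion}\label{Discrete}

The aim of this section is to compare $G$ with $\wt G$. We need to extract a map from a coupling, although a coupling may give measure zero to every graph \cite{Losert}. The random rounding step in the next proof is in the spirit of the approximate purification of mixed strategies in \cite{AKRRW}; compare also \cite{Sudakov}. Subscripts $X,Y$ denote marginals.

\begin{lemma}\label{Select}
Let $X,Y$ be standard Borel spaces, and let $\nu$ be a non-zero finite measure on $X\times Y$ carried by a Borel set $S$. Suppose that the conditional measures $\nu^y$ on $X$ are diffuse. Then there are a non-zero measure $m\le\nu_X$ and a Borel map $f:X\to Y$ such that $(x,f(x))\in S$ for $m$-almost all $x$ and $f_*m\ll\nu_Y$.
\end{lemma}
\begin{proof}
Embed $X$ and $Y$ as Borel subsets of $\{0,1\}^{\mathbb N}$. The hypothesis on conditional measures passes to every $\eta\ll\nu$. After restricting and rescaling, we may therefore assume that $S$ is compact and that $\nu$ is a probability measure. We will then obtain $m=\nu_X$.

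\emph{Claim.} Let $\eta\ll\nu$ be a probability measure, $\mathcal Q$ a finite Borel partition of $Y$, and $\varepsilon>0$. Then there are a probability measure $\eta'\ll\eta$ and a Borel map $\phi:X\to\mathcal Q$ such that $\eta'_X=\eta_X$, $\|\eta'_Y-\eta_Y\|<\varepsilon$, and $y\in\phi(x)$ for $\eta'$-almost all $(x,y)$.

Let $\eta_x$ be the conditional measures on $Y$, and put $w(x,y)=1/\eta_x(Q)$ for $y\in Q\in\mathcal Q$. Then $\int w\,d\eta\le|\mathcal Q|$. Divide $[0,1)$ into consecutive half-open intervals $I_Q(x)$ of lengths $\eta_x(Q)$. Fix $k$, and take independent uniform random variables $U_J\in[0,1)$ indexed by the cylinders $J$ of length $k$. For $x\in J$, let $\phi(x)$ be the $Q$ with $U_J\in I_Q(x)$. Put
$$
h(x,y)=w(x,y)1_{\phi(x)}(y),\qquad\eta'=h\eta.
$$
Since $\int h(x,y)\,d\eta_x(y)=1$, we have $\eta'_X=\eta_X$. The density of $\eta'_Y$ with respect to $\eta_Y$ is
$$
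g(y)=\sum_J\int_Jh(x,y)\,d\eta^y(x),
$$
a sum of independent random variables. We have $0\le h\le w$, and $h(x,y)$ has mean $1$ for $\eta$-almost all $(x,y)$. So for almost all $y$, the variable $g(y)$ has mean $1$ and variance at most
$$
\sum_J\Big(\int_Jw(x,y)\,d\eta^y(x)\Big)^2.
$$
This tends to $0$ as $k\to\infty$, because $w(\cdot,y)\eta^y$ is finite and diffuse. The mean of $|g(y)-1|$ is at most $2$, so by dominated convergence the mean of $\|\eta'_Y-\eta_Y\|$ tends to $0$. This proves the claim.

Starting from $\nu_0=\nu$, apply the claim repeatedly, taking at stage $n$ the partition into cylinders of length $n$ and $\varepsilon=2^{-n}$. We obtain measures $\nu_n\ll\nu_{n-1}$ and maps $\phi_n$. For $\nu_n$-almost all $(x,y)$ we have $(x,y)\in S$ and $y\in\phi_j(x)$ for all $j\le n$. Since $(\nu_n)_X=\nu_X$, for $\nu_X$-almost all $x$ the cylinders $\phi_n(x)$ decrease and meet the compact section $S_x$. They therefore shrink to a point $f(x)\in S_x$. A cylinder $Q$ of length at most $n$ satisfies $f_*\nu_X(Q)=(\nu_n)_Y(Q)$. The measures $(\nu_n)_Y\ll\nu_Y$ converge in norm, so their limit is $f_*\nu_X$ and this is absolutely continuous with respect to $\nu_Y$.
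\end{proof}

We return to the inclusion $B\subseteq M$.

\begin{definition}
A Borel set $E\subseteq X$ is \emph{absorbing} if there is a Borel map $f:E\to X$, with $f(x)\simeq x$ almost everywhere, such that the conditional measures of $\mu|_E$ over $f$ are diffuse. It is \emph{discrete} if every coupling on $E\times X$ is carried by a Borel set $S$ whose sections $\{x:(x,y)\in S\}$ are all countable.
\end{definition}

Both properties pass to subsets. Countable unions of absorbing sets are absorbing, as are their preimages under partial transformations.

\begin{lemma}\label{Absorb}
For a non-null Borel set $E\subseteq X$ and $p=1_E$, the following are equivalent.
\begin{enumerate}[(i)]
\item $E$ is absorbing.
\item The pair $Np\subseteq Pp$ is isomorphic to one of the form $N_0\otimes1\subseteq P_0\otimes A$.
\item The inclusion $\BB\otimes Bp\subseteq\BB\otimes pMp$ is isomorphic to one of the form $B_0\otimes A\subseteq M_0\otimes\BB(L^2(I))$.
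\end{enumerate}
In this case there is an isomorphism $\Phi:E\times I\to E$, modulo null sets and preserving measure classes, with $\Phi(x,s)\simeq x$.
\end{lemma}
\begin{proof}
Given (i), Rokhlin's theorem identifies $E$ with $(X\times I,f_*(\mu|_E)\times\lambda)$. A measurable field of arrows $x\to f(x)$ then gives (ii), where $P_0$ is the direct integral of the $P_w$ over $f_*(\mu|_E)$. An isomorphism $I\times I\cong I$ gives $\Phi$.

Given (ii), we can identify $E$ with a product $W\times I$ so that, off a null set, points with the same first coordinate are equivalent. For a suitable $s_0$, the map $f(w,s)=(w,s_0)$ proves (i).

Condition (iii) gives (ii) on taking commutants. For the converse, represent $P_0$ with properly infinite commutant, and set $B_0=P_0'$ and $M_0=N_0'$. The resulting representation of $P_0\otimes A$ is unitarily equivalent to that of $Pp$ on $\ell^2(\mathbb N)\otimes pH$.
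\end{proof}

\begin{theorem}\label{Decomp}
Let $B\subseteq M$ be any inclusion.
\begin{enumerate}[(i)]
\item There is a partition $X=X^d\sqcup X^c$, unique modulo null sets, with $X^d$ discrete and $X^c$ absorbing.
\item Every coupling on $X^d\times X^d$ is carried by countably many graphs of partial transformations.
\item The projection $z=1_{X^d}\in Z(B)$ satisfies $G=\wt G\cap\{z\}'$. Equivalently, $\ol N$ is generated by $\wt N$ and $z$.
\end{enumerate}
\end{theorem}
\begin{proof}
(i) Let $X^c$ be an absorbing set of maximal measure and let $X^d$ be its complement. Suppose that $X^d$ is not discrete. Then some coupling $\nu$ on $X^d\times X$ is not carried by the Borel set $\{(x,y):\nu^y(\{x\})>0\}$. Restricting to the complement of this set, we may assume that $\nu\ne0$ and that the $\nu^y$ are diffuse.

Apply Lemma \ref{Select} to $\nu\times\lambda$ on $X\times(X\times I)$. We obtain a non-null set $E\subseteq X^d$ and a Borel map $(f,g):E\to X\times I$ such that $f(x)\simeq x$ and $(f,g)_*(\mu|_E)\ll\mu\times\lambda$. Then $g$ sends almost every conditional measure of $\mu|_E$ over $f$ to a measure absolutely continuous with respect to $\lambda$. These conditional measures are therefore diffuse. So $E$ is absorbing, contrary to maximality.

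For uniqueness, let $E$ be absorbing through $f$, with conditional measures $\mu^w$. Then $\int\mu^w\times\mu^w\,df_*(\mu|_E)(w)$ is a coupling on $E\times E$ with diffuse conditional measures. Hence $E$ is discrete only if it is null.

(ii) The coupling and its flip are both carried by sets with countable sections. So the coupling is carried by a Borel set which has countable sections in both directions. By the Lusin--Novikov theorem \cite[18.10]{Kechris}, this set is a countable union of graphs of Borel injections. Restrict each injection to the set where the two marginals of the coupling on its graph have positive densities. After removing a null set it is a partial transformation.

(iii) Partial transformations preserve $X^c$, so $z\in\ol N$ and $G=zGz\oplus(1-z)G(1-z)$. By Lemma \ref{Corner} and (\ref{tildeG}), passing to a central corner commutes with forming both $G$ and $\wt G$. It is thus enough to prove $\ol N=\wt N$ when $X=X^d$ and when $X=X^c$. The first case follows from (ii) and Lemma \ref{Inv}. In the second, the pair is $N_0\otimes1\subseteq P_0\otimes A$. Since $A\otimes A\cong A$, Lemma \ref{Tilde} identifies both algebras with $\wt{N_0}\otimes1$.
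\end{proof}

We say that $B\subseteq M$ is \emph{centrally discrete} if $z=1$. By Lemma \ref{Absorb}, this means that no non-zero central corner stably has the diffuse masa as a tensor factor.

\begin{corollary}\label{Auto}
If $Z(B)$ is atomic, or if there is a normal conditional expectation of $M$ onto $B$, then $B\subseteq M$ is centrally discrete.
\end{corollary}
\begin{proof}
If $z\neq1$, then $Z(B)(1-z)$ is diffuse by Lemma \ref{Absorb}. A normal expectation onto $B$ would induce a normal expectation $\mathbb E:M_0\otimes\BB(L^2(I))\to B_0\otimes A$. For a normal state $\omega$ on $B_0$, the map $a\mapsto(\omega\otimes\id)\mathbb E(1\otimes a)$ would then be a normal expectation of $\BB(L^2(I))$ onto $A$. This is impossible, since every expectation onto the diffuse masa $A$ annihilates the compact operators.
\end{proof}

\section{Inclusions containing their relative commutant}\label{Tensor}

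From now on, objects attached to $B_i\subseteq M_i$ carry the subscript $i$. The tensor product inclusion has base $X_1\times X_2$, and its fibre at $x=(x_1,x_2)$ is $P_{x_1}\otimes P_{x_2}$. For a measure $\sigma$ on pairs $(x,y)$ of such points, $\sigma_i$ denotes the distribution of $(x_i,y_i)$. The first step in the next proof is a fibrewise version of \cite[Lemma 5.1]{FSW}.

\begin{theorem}\label{Main}
Suppose that $B_1'\cap M_1\subseteq B_1$, and let $B_2\subseteq M_2$ be arbitrary. Then
$$
\GN_{M_1\otimes M_2}(B_1\otimes B_2)''=(\wt G_1\otimes\wt G_2)\cap\{z_1\otimes z_2\}'.
$$
\end{theorem}
\begin{proof}
By Theorem \ref{Decomp}, it suffices to show that the tensor product inclusion has $\wt G=\wt G_1\otimes\wt G_2$ and $z=z_1\otimes z_2$.

We may assume that $C_{x_1}=\CC$ for all $x_1$. The relative commutant of the elements $n_{k,x_1}\otimes1$ in $P_{x_1}\otimes P_{x_2}$ is then $1\otimes P_{x_2}$. So an arrow $x\to y$ carries $1\otimes P_{x_2}$ onto $1\otimes P_{y_2}$. Taking relative commutants, it also carries $P_{x_1}\otimes1$ onto $P_{y_1}\otimes1$. It is therefore a tensor product of arrows $x_i\to y_i$.

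Consequently, if $\sigma$ is a coupling, then so are $\sigma_1$ and $\sigma_2$, and elementary tensors from $\wt{N_1}\otimes\wt{N_2}$ are invariant $\sigma$-almost everywhere. This gives $\wt G\subseteq\wt G_1\otimes\wt G_2$. The reverse inclusion follows from (\ref{tildeG}), since the tensor square of $A\subseteq\BB(L^2(I))$ is a copy of the same masa.

The sets $X_1^c\times X_2$ and $X_1\times X_2^c$ are absorbing, so it remains to see that $X_1^d\times X_2^d$ is discrete. Let $\sigma$ be a coupling under which $x\in X_1^d\times X_2^d$. Each $\sigma_i$ is carried by a Borel set which confines $x_i$ to a countable set depending on $y_i$. Hence $x$ is confined to a countable set depending on $y$, as required.
\end{proof}

\begin{corollary}\label{MainCor}
Suppose that $B_1'\cap M_1\subseteq B_1$.
\begin{enumerate}[(i)]
\item Formula \textup{(\ref{GN})} holds for a given $B_2\subseteq M_2$ if and only if
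$$
(z_2=1\text{ or }G_1=\wt G_1)\quad\text{and}\quad(z_1=1\text{ or }G_2=\wt G_2).
$$
\item The inclusion $B_1\subseteq M_1$ is universal if and only if it is centrally discrete, and this is equivalent to \textup{(\ref{GN})} for the masa $A\oplus\CC\subseteq\BB(L^2(I)\oplus\CC)$.
\item If $Z(B_1)$ is atomic, or there is a normal conditional expectation of $M_1$ onto $B_1$, then $B_1\subseteq M_1$ is universal.
\end{enumerate}
\end{corollary}
\begin{proof}
(i) By Theorem \ref{Decomp}, $G_1\otimes G_2$ is the relative commutant of $z_1\otimes1$ and $1\otimes z_2$ in $\wt G_1\otimes\wt G_2$. So (\ref{GN}) holds precisely when the algebra in (\ref{exact}) commutes with these two projections. It commutes with $z_1\otimes1$ if and only if
$$
(z_1\otimes(1-z_2))(\wt G_1\otimes\wt G_2)((1-z_1)\otimes1)=0.
$$
This says that $z_2=1$ or that $z_1$ is central in $\wt G_1$, and the latter means $G_1=\wt G_1$. The other projection is handled symmetrically.

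(ii) If $z_1=1$, then $G_1=\wt G_1$ and (i) always applies. For the stated masa, the commutant pair is $\CC\subseteq A\oplus\CC$. All points are equivalent, so $\mu_2\times\mu_2$ is a coupling and $\wt{N_2}=\CC$. On the other hand $\ol{N_2}$ contains the atom. Thus $G_2\ne\wt G_2$, and (\ref{GN}) forces $z_1=1$.

(iii) This follows from (ii) and Corollary \ref{Auto}.
\end{proof}

\section{Split inclusions}\label{Split}

We now allow general relative commutants.

\begin{definition}
An inclusion $B\subseteq M$ is \emph{split} if, for almost all $x$, multiplication extends to an isomorphism $B_x\otimes C_x\cong B_x\vee C_x$.
\end{definition}

This is a condition on the commuting pair $B,C$; we do not ask for a type I factor between $B$ and $M$. It holds if each $B_x$ is type I, or if each $C_x$ is a direct sum of type I factors. In particular it holds when $B$ is type I, when $C$ is atomic, and when $C\subseteq B$. Inclusions with expectation are treated in Lemma \ref{ExpSplit}.

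Write $\wh M=M\otimes\BB$, and similarly $\wh P$ and $\wh C$. Let $e_{jk}$ be the matrix units of $\BB$ and put $e=e_{11}$. The \emph{stabilised inclusion} $B\otimes1\subseteq\wh M$ has commutant pair $N\otimes1\subseteq\wh P$ and relative commutant $\wh C$. Put $\wh G=\GN_{\wh M}(B\otimes1)''$. We call the arrows of this inclusion \emph{stable arrows}, and denote its equivalence relation by $\approx$. A stable arrow $x\to y$ maps $\wh C_x$ onto $\wh C_y$.

We first show that arrows still factorise after stabilisation. We use Connes' matrix trick in the following form. Given self-adjoint families $(a_k)$ and $(b_k)$ in a von Neumann algebra $W$, let $D$ be the relative commutant of the elements $a_k\oplus b_k$ in $\mathbb M_2(W)$. The families are unitarily conjugate in $W$ if and only if $1\oplus0\sim0\oplus1$ in $D$. If both families have properly infinite relative commutants in $W$, it is enough that these two projections have the same central support in $D$.

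The next lemma resembles \cite[Proposition 12]{OP}, with type I factors in place of traces.

\begin{lemma}\label{TwoDec}
Let $W=P_1\otimes P_2=Q_1\otimes Q_2$ be two decompositions of a factor into infinite factors. Suppose that there are type \textup{I} subfactors $F\subseteq P_1$ and $F_0\subseteq Q_1$ with $Q_2\subseteq F\otimes P_2$ and $P_2\subseteq F_0\otimes Q_2$. Then some unitary $u\in W$ satisfies $uP_iu^*=Q_i$ for $i=1,2$.
\end{lemma}
\begin{proof}
Put $P_0=F'\cap P_1$, $V=F\otimes P_2$ and $S=Q_2'\cap V$. Since $W=P_0\otimes V$, we have $Q_1=Q_2'\cap W=P_0\otimes S$. Thus $W=P_0\otimes S\otimes Q_2$ and $V=S\otimes Q_2$.

We claim that the factor $S$ is type I. Represent $W$ standardly on $L^2(Q_1)\otimes L^2(Q_2)$, with conjugation $J$. The type I factor $F_0\otimes\BB(L^2(Q_2))$ contains $P_2$ and commutes with $JSJ$. Hence $P_2$ and $JSJ$ generate their tensor product. The type I factor $F$ commutes with both, so $V$ and $JSJ$ also generate their tensor product. In particular $S\vee JSJ\cong S\otimes JSJ$. But $S$ is a tensor factor of $W$, so $S\vee JSJ\cong\BB(L^2(S))$. The claim follows.

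Take minimal projections $f\in F$ and $s\in S$. Both are infinite in the factor $V$, so there is $v\in V$ with $v^*v=f$ and $vv^*=s$. As $fVf=fP_2$ and $sVs=sQ_2$, there is an isomorphism $\gamma:P_2\to Q_2$ with $va=\gamma(a)v$ for $a\in P_2$. The relative commutants $P_1$ and $Q_1$ are infinite factors, and $v\ne0$. So the matrix trick gives a unitary $u\in W$ implementing $\gamma$. Taking relative commutants, $uP_1u^*=Q_1$.
\end{proof}

\begin{lemma}\label{Factor}
Suppose that one of the inclusions $B_i\subseteq M_i$ is split. After null sets are removed from $X_1$ and $X_2$, every arrow $\Theta:x\to y$ of the tensor product satisfies
\begin{equation}\label{fact}
\Theta\otimes\id_{\BB\otimes\BB}=\ad(u)\circ(\theta_1\otimes\theta_2)
\end{equation}
for some stable arrows $\theta_i:x_i\to y_i$ and some unitary $u\in\wh C_{y_1}\otimes\wh C_{y_2}$. Moreover,
\begin{equation}\label{equiv}
\theta_1(e)\otimes\theta_2(e)\sim e\otimes e\quad\text{in }\wh C_{y_1}\otimes\wh C_{y_2}.
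\end{equation}
\end{lemma}
\begin{proof}
Suppose that the first inclusion is split. Amplifying the representation of $M_1$ tensors both $N_1$ and $P_1$ with $\BB$. It leaves $C_1$ unchanged and replaces each arrow $\theta$ by $\theta\otimes\id$. So we may assume that $N_1$ is properly infinite.

For almost all $x_1$, the algebra $B_{x_1}\vee\wh C_{x_1}\cong B_{x_1}\otimes\wh C_{x_1}$ then has properly infinite commutant, since this commutant contains the $n_{k,x_1}$. Its representation is therefore unitarily equivalent to a tensor product of representations of $B_{x_1}$ and $\wh C_{x_1}$. As in \cite{DL}, this gives a type I factor $F_{x_1}$ with $\wh C_{x_1}\subseteq F_{x_1}\subseteq\wh P_{x_1}$.

Let $\wh\Theta$ be the left side of (\ref{fact}). The algebra $\wh\Theta(1\otimes\wh P_{x_2})$ commutes with the $n_{k,y_1}$, so it lies in $\wh C_{y_1}\otimes\wh P_{y_2}\subseteq F_{y_1}\otimes\wh P_{y_2}$. The same reasoning applies to $\wh\Theta^{-1}$. Lemma \ref{TwoDec} now gives (\ref{fact}) for some isomorphisms $\theta_i:\wh P_{x_i}\to\wh P_{y_i}$ and some unitary $u\in\wh P_{y_1}\otimes\wh P_{y_2}$.

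Form the algebra $D$ of the matrix trick for the families $\theta_1(n_{k,x_1})$ and $n_{k,y_1}$ in $\wh P_{y_1}$. The unitary $u$ shows that $1\oplus0$ and $0\oplus1$ are equivalent in $D\otimes\wh P_{y_2}$. So they have the same central support in $D$. Both are properly infinite, so they are equivalent in $D$. After an inner perturbation, which we absorb into $u$, the map $\theta_1$ is thus a stable arrow. We treat $\theta_2$ likewise. Then $u$ commutes with all the generators, so lies in $\wh C_{y_1}\otimes\wh C_{y_2}$. Applying (\ref{fact}) to $e\otimes e$ gives (\ref{equiv}).
\end{proof}

To analyse (\ref{equiv}), consider projections $f,g$ with central support $1$ in a von Neumann algebra $D$. Let $c(f)$ be the largest central projection under which $f$ is finite. If $c(f)=c(g)=c$, let $d(f,g)=\mathcal T(fc)/\mathcal T(gc)$, where $\mathcal T$ is a faithful normal semifinite extended centre-valued trace on $Dc$. This is a finite, strictly positive function affiliated with $Z(D)c$. Comparison theory shows that $f\sim g$ if and only if $c(f)=c(g)$ and $d(f,g)=1$.

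For $0<t<\infty$, say that $f$ has \emph{ratio} $t$ to $g$ if $c(f)=c(g)$ and $d(f,g)=t$. Two properly infinite projections have every ratio. Any other pair has at most one.

\begin{lemma}\label{Dim}
Let $f_i,g_i\in D_i$ be projections with central support $1$. Each of the following implies that $f_1\otimes f_2\sim g_1\otimes g_2$:
\begin{enumerate}[(a)]
\item $f_2$ and $g_2$ are both properly infinite;
\item for some $t$, $f_1$ has ratio $t$ to $g_1$ and $f_2$ has ratio $1/t$ to $g_2$.
\end{enumerate}
Conversely, if neither $f_1$ nor $g_1$ is properly infinite, then $f_1\otimes f_2\sim g_1\otimes g_2$ implies \textup{(a)} or \textup{(b)}.
\end{lemma}
\begin{proof}
We have $c(f_1\otimes f_2)=c(f_1)\otimes c(f_2)$, and $d$ is multiplicative on tensor products. This gives the first statement. For the converse, $c(f_1)\otimes c(f_2)=c(g_1)\otimes c(g_2)$ with $c(f_1),c(g_1)\ne0$. If this projection is zero, then (a) holds. Otherwise $c(f_i)=c(g_i)\neq0$ for both $i$, and $d(f_1,g_1)\otimes d(f_2,g_2)=1$. The two functions must then be reciprocal constants.
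\end{proof}

A stable arrow $\theta:x\to y$ has \emph{modulus} $t$ if $\theta(e)$ has ratio $t$ to $e$ in $\wh C_y$. It is \emph{balanced} if $\theta(e)\sim e$. In that case the matrix units $\theta(e_{jk})$ and $e_{jk}$ are conjugate in $\wh C_y$, so
\begin{equation}\label{bal}
\theta=\ad(c)\circ(\theta_0\otimes\id)\quad\text{for an arrow }\theta_0\text{ and a unitary }c\in\wh C_y.
\end{equation}

Let the hyperfinite II$_1$ factor $R$ act on $K=L^2(R)\otimes\ell^2(\mathbb N)$. Choose increasing projections $p_s\in R'$ of trace $s$, for $0<s<\infty$. By Lemma \ref{Dim}, $\theta$ has modulus $t$ if and only if
\begin{equation}\label{mod}
\theta(e)\otimes p_s\sim e\otimes p_{ts}\quad\text{in }\wh C_y\otimes R'
\end{equation}
for one, and hence every, $s$. In particular, having modulus $t$ is an analytic condition on $(\theta,t)$.

We can now define the test inclusion. Give $X_*=(0,\infty)\sqcup I\sqcup\{*\}$ the measure class which is Lebesgue on the first two pieces and has an atom at $*$. Put $K_s=p_sK$ for $s\in(0,\infty)$, and $K_\omega=K$ for $\omega\in I\sqcup\{*\}$. On $\int^\oplus K_\omega\,d\omega$, let $B_*=L^\infty(X_*)$ and let $M_*$ be the commutant of $R$. Then $M_*$ is the hyperfinite II$_\infty$ factor, and the inclusion is split because $B_*$ is abelian. Its commutant pair is $N_*=R\subseteq P_*=\int^\oplus\BB(K_\omega)\,d\omega$.

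\begin{theorem}\label{Test}
For an arbitrary inclusion $B_1\subseteq M_1$, the following are equivalent.
\begin{enumerate}[(i)]
\item Formula \textup{(\ref{GN})} holds for every split inclusion $B_2\subseteq M_2$.
\item Formula \textup{(\ref{GN})} holds for $B_*\subseteq M_*$.
\item These three conditions hold:
\begin{itemize}
\item[(C1)] the stabilised inclusion $B_1\otimes1\subseteq M_1\otimes\BB$ is centrally discrete;
\item[(C2)] for each partial transformation $T$ of $\approx$ and almost all $x$ in its domain, no stable arrow $x\to Tx$ has a modulus $t\ne1$;
\item[(C3)] $\GN_{M_1\otimes\BB}(B_1\otimes1)''=\GN_{M_1}(B_1)''\otimes\BB$.
\end{itemize}
\end{enumerate}
If $B_1\subseteq M_1$ is split, they are also equivalent to its universality.
\end{theorem}
\begin{proof}
Clearly universality implies (i), and (i) implies (ii).

(ii)$\Rightarrow$(iii). Arrows of the test inclusion preserve the $R$-dimension of $K_\omega$, and partial transformations preserve atoms. Hence $\ol{N_*}$ contains $1_{\{*\}}$ and $L^\infty(0,\infty)$. By (ii), the corresponding functions on $X_1\times X_*$ are invariant along all partial transformations of the tensor product.

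We have $\BB(K)=\BB(L^2(R))\otimes\BB$, with $R$ acting in the first factor. So $x\approx y$ implies $(x,\omega)\simeq(y,\omega')$ for all $\omega,\omega'\in I\sqcup\{*\}$. If (C1) fails, Lemma \ref{Absorb} gives a non-null set $E$ and an isomorphism $\Phi:E\times I\to E$ with $\Phi(x,s)\approx x$. Then $(x,s)\mapsto(\Phi(x,s),*)$ is a partial transformation along which $1\otimes1_{\{*\}}$ is not invariant, a contradiction.

If (C2) fails, select on a non-null set a Borel function $t(x)\ne1$ such that some stable arrow $\theta:x\to Tx$ has modulus $t(x)$. Compose $\theta\otimes\id_{\BB(K)}$ with conjugation by a partial isometry implementing (\ref{mod}), and restrict to the corner cut out by $e\otimes p_s$. This gives an arrow
$$
P_x\otimes\BB(K_s)\longrightarrow P_{Tx}\otimes\BB(K_{t(x)s}).
$$
So $(x,s)\mapsto(Tx,t(x)s)$ is a partial transformation. An injective function of $s$ is not invariant along it, again a contradiction.

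Finally, let $\theta\in\Aut_{N_1\otimes1}(\wh P_1)$. Use $\theta\otimes\id$ on the summand $P_1\otimes\BB(K)\cong\wh P_1\otimes\BB(L^2(R))$ over $*$, and the identity elsewhere. This defines an element of $\Aut_{N_1\otimes N_*}(P_1\otimes P_*)$, which fixes $\ol{N_1}\otimes1$ by (ii). Thus $\theta$ fixes $\ol{N_1}\otimes1$, and (C3) follows from (F1).

It remains to show that (iii) implies (\ref{GN}) whenever one of the two inclusions is split. Taking $T=\id$ in (C2) shows that $C_{x_1}$ is almost never properly infinite. Let $\sigma$ be a coupling for the tensor product. By Lemma \ref{Factor}, $\sigma_1$ is a coupling for $\approx$. By (C1) and Theorem \ref{Decomp}, it is carried by countably many graphs of partial transformations of $\approx$.

For $\sigma$-almost all $(x,y)$, factorise an arbitrary arrow $\Theta:x\to y$ as in (\ref{fact}). Neither $e$ nor $\theta_1(e)$ is properly infinite in $\wh C_{y_1}$, and by (C2) the only possible modulus of $\theta_1$ is $1$. So (\ref{equiv}) and Lemma \ref{Dim} show that $\theta_2$ is balanced. By (\ref{bal}) we may change $u$ so that $\theta_2=\theta_0\otimes\id$ for an arrow $\theta_0:x_2\to y_2$. In particular, $\sigma_2$ is a coupling for $\simeq$.

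Let $a\in\ol{N_1}$ and $b\in\wt{N_2}$. By (C3) and Lemma \ref{Inv}, $a\otimes1$ is invariant under stable arrows $\sigma_1$-almost everywhere. By definition, $b$ is invariant $\sigma_2$-almost everywhere. Also $a\otimes b$ commutes with $C_1\otimes C_2$, so its fibre at $y$ commutes with $u$. Hence $a\otimes b$ is invariant $\sigma$-almost everywhere, and
$$
\ol{N_1}\otimes\wt{N_2}\subseteq\ol{N_1\otimes N_2}.
$$

The set $X_1\times X_2^c$ is absorbing. The set $X_1\times X_2^d$ is discrete: under a coupling $\sigma$ on $(X_1\times X_2^d)\times(X_1\times X_2)$, the couplings $\sigma_1$ and $\sigma_2$ confine $x_1$ and $x_2$ to countable sets depending on $y$. So $1\otimes z_2\in\ol{N_1\otimes N_2}$ by Theorem \ref{Decomp}. Since $\wt{N_2}$ and $z_2$ generate $\ol{N_2}$, we obtain (\ref{GNc}).
\end{proof}

The last assertion of the theorem fails without the split hypothesis.

\begin{example}\label{Nonsplit}
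Let $S$ be a II$_1$ factor with trivial fundamental group \cite{Popa}. Take $M_1=\BB(\CC\oplus L^2(S))$ and $B_1=\CC\oplus S'$, so that $N_1=\CC$ and $P_1=C_1=\CC\oplus S$. There are no stable arrows between the two points of $X_1$, and all automorphisms of $\BB$ and of $S\otimes\BB$ preserve the trace. Both $\ol{N_1}$ and its stabilised version equal $Z(P_1)$. Thus (C1)--(C3) hold.

Now let $Q$ be the infinite tracial tensor power of $S$, and take $B_2=Q'\subseteq\BB(L^2(Q))=M_2$. Then $P_1\otimes P_2\cong Q\oplus Q$ has an automorphism exchanging the summands, so (\ref{GNc}) fails.

Similarly, for any factor $S$, universality of $S'\subseteq\BB(L^2(S))$ implies that $S$ can be cancelled from every isomorphism $S\otimes Q_1\cong S\otimes Q_2$ with $Q_1,Q_2$ factors. To see this, apply (\ref{GNc}) to the pair $\CC\subseteq Q_1\oplus Q_2$.
\end{example}

\section{Inclusions with expectation}\label{Exp}

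In this section an inclusion is \emph{expected} if there is a faithful normal conditional expectation $\mathbb E:M\to B$. This is automatic when $M$ is finite.

\begin{lemma}\label{ExpSplit}
An expected inclusion is split and satisfies \textup{(C1)}.
\end{lemma}
\begin{proof}
Choose a faithful normal state $\varphi=\varphi\circ\mathbb E$. Its restriction to $B\vee C$ disintegrates into faithful normal states $\varphi_x$ on $B_x\vee C_x$. Since $\mathbb E(C)\subseteq Z(B)$, for almost all $x$ we have $\varphi_x(bc)=\varphi_x(b)\varphi_x(c)$ for all $b\in B_x$ and $c\in C_x$. The GNS representation of $\varphi_x$ then identifies $B_x\vee C_x$ with $B_x\otimes C_x$. The stabilised inclusion is also expected, so (C1) follows from Corollary \ref{Auto}.
\end{proof}

Let $v$ be a non-zero groupoid normaliser of $B\otimes1$ in $\wh M$. Then $v^*v=p\otimes1$ and $vv^*=q\otimes1$ for projections $p,q\in B$, and $\ad(v)$ maps $\wh Cp$ onto $\wh Cq$.

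\begin{definition}
We call $v$ \emph{balanced} if $vev^*\sim qe$ in $\wh Cq$, and say that $v$ has \emph{modulus} $t$ if $vev^*$ has ratio $t$ to $qe$. The inclusion $B\subseteq M$ is \emph{balanced} if every such $v$ is balanced. We write $\Lambda$ for the set of moduli of unbalanced $v$. The inclusion has an \emph{infinite summand} if $Cr$ is properly infinite for some non-zero projection $r\in Z(B)$.
\end{definition}

Note that $1\notin\Lambda$, and that taking adjoints gives $\Lambda=\Lambda^{-1}$.

These notions depend only on the pair $N\subseteq P$. Indeed, let $\bar p,\bar q$ be the central supports of $p,q$ in $B$. Then $v$ induces an isomorphism $\wh P\bar p\to\wh P\bar q$ compatible with $N$, that is, a field of stable arrows along a partial transformation. It is balanced, or has modulus $t$, exactly when almost all these arrows do. Conversely, by comparison of representations, every such isomorphism is induced by some $v$. When $B$ is properly infinite, we can take $p$ and $q$ central. In the proofs below we therefore assume that the subalgebras are properly infinite and use only $v$ with $p,q$ central.

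\begin{lemma}\label{Local}
Let $B\subseteq M$ be expected, and let $v\in\GN_M(B)$ have $v^*v,vv^*\in Z(B)$. Suppose that $v$ lies in the weakly closed span of a set $\mathcal V\subseteq\N_M(B)$. Then $v^*v$ is a sum of projections $r\in Z(B)$ for each of which $vr=wbcr$, with $w\in\mathcal V$ and unitaries $b\in B$ and $c\in C$.
\end{lemma}
\begin{proof}
By maximality, it suffices to find one such $r\neq0$ below a given non-zero projection $p\le v^*v$ in $Z(B)$. Since $\mathbb E(v^*vp)\ne0$, there is $w\in\mathcal V$ with $a=\mathbb E(w^*vp)\ne0$. Put $v_0=w^*vp$. Then $\gamma=\ad(v_0)$ is an isomorphism from $Bp$ onto a central summand of $B$, and $ab=\gamma(b)a$ for $b\in Bp$.

It follows that $a^*a$ and $aa^*$ are central in $B$. So the partial isometry $a_0$ in the polar decomposition of $a$ has $a_0^*a_0=a_0a_0^*=r$ for a non-zero central projection $r\le p$. Moreover $\gamma(b)r=a_0ba_0^*$ for $b\in Bp$. Thus $\gamma(b)r=0$ if and only if $br=0$, which gives $\gamma(r)=r$. Then $c_0=a_0^*v_0r$ is a unitary in $Cr$, and $vr=wa_0c_0$. Take $b=a_0+1-r$ and $c=c_0+1-r$.
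\end{proof}

\begin{lemma}\label{Bal}
Let $B\subseteq M$ be expected with $B$ properly infinite. A non-zero $v\in\GN_{\wh M}(B\otimes1)$ with $v^*v,vv^*\in Z(B)\otimes 1$ lies in $G\otimes\BB$ if and only if it is balanced.
\end{lemma}
\begin{proof}
If $v$ is balanced, then as in (\ref{bal}) there is a unitary $c\in\wh Cq$ such that $c^*v$ commutes with $1\otimes\BB$. So $v=c(w\otimes1)$ with $w\in\GN_M(B)$.

Conversely, by (F2), $G\otimes\BB$ is the weakly closed span of the unitaries $w\otimes u$ with $w\in\N_M(B)$ and $u\in\BB$. These are balanced, as are the unitaries of $B\otimes 1$ and of $\wh C$. Apply Lemma \ref{Local} to the stabilised inclusion. It shows that each $v\in G\otimes\BB$ as in the statement is balanced on every piece of a central partition, and hence is balanced.
\end{proof}

\begin{theorem}\label{Pairs}
Let $B_1\subseteq M_1$ and $B_2\subseteq M_2$ be expected. Then \textup{(\ref{GN})} fails if and only if at least one of the following holds:
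\begin{enumerate}[(a)]
\item one inclusion has an infinite summand and the other is not balanced;
\item $\Lambda_1\cap\Lambda_2\ne\emptyset$.
\end{enumerate}
In particular, for finite $M_1$ and $M_2$, formula \textup{(\ref{GN})} holds if and only if $\Lambda_1\cap\Lambda_2=\emptyset$.
\end{theorem}
\begin{proof}
Suppose that (a) or (b) holds. In case (a), after exchanging indices if necessary, take $v_1$ unbalanced and let $v_2\in Z(B_2)$ be the projection onto an infinite summand. In case (b), take unbalanced $v_1,v_2$ with reciprocal moduli. By Lemma \ref{Dim}, in either case $v_1\otimes v_2$ is balanced for the tensor product inclusion, where we identify $\BB\otimes\BB$ with $\BB$. By Lemma \ref{Bal}, it lies in $\GN_{M_1\otimes M_2}(B_1\otimes B_2)''\otimes\BB\otimes\BB$. If (\ref{GN}) held, slicing would give $v_1\in G_1\otimes\BB$, contrary to Lemma \ref{Bal}.

Now suppose that neither (a) nor (b) holds. By (F2), it suffices to show that each $u\in\N_{M_1\otimes M_2}(B_1\otimes B_2)$ lies in $G_1\otimes G_2$. The automorphism $\ad(u)$ of $P_1\otimes P_2$ is a field of arrows along a transformation, whose graph carries a coupling $\sigma$. By Lemmas \ref{ExpSplit} and \ref{Factor}, these arrows factorise as in (\ref{fact}), and $\sigma_1,\sigma_2$ are couplings for $\approx$. By (C1) and Theorem \ref{Decomp}, the elements of $(\wh G_i)'$ are invariant under stable arrows $\sigma_i$-almost everywhere. They also commute with $\wh C_i$. Therefore $u\otimes1$ commutes with $(\wh G_1)'\otimes(\wh G_2)'$, and so lies in $\wh G_1\otimes\wh G_2$.

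By (F2) and Lemma \ref{Local}, the identity is a sum of projections $r\in Z(B_1\otimes B_2)$ for which
\begin{equation}\label{loc}
(u\otimes1)r=(v_1\otimes v_2)bcr.
\end{equation}
Here $v_i\in\N_{\wh M_i}(B_i\otimes1)$, while $b\in B_1\otimes B_2$ and $c\in\wh C_1\otimes\wh C_2$ are unitaries. Fix one such $r$, and put $q=uru^*$ and $f_i=v_iev_i^*$. Since $u\otimes1$ commutes with $e\otimes e$, we get
\begin{equation}\label{loc2}
(f_1\otimes f_2)q\sim(e\otimes e)q\quad\text{in }\wh C_1\otimes\wh C_2.
\end{equation}
Let $q_i\in Z(B_i)$ be the indicator of the set of $y_i$ where $f_{i,y_i}\sim e$ in $\wh C_{y_i}$. Then $q_iv_i\in G_i\otimes\BB$ by Lemma \ref{Bal}. If $q\le q_1\otimes q_2$, then (\ref{loc}) gives $ur\in G_1\otimes G_2$, and summing over $r$ completes the proof.

Suppose instead, by symmetry, that $q((1-q_1)\otimes1)\ne0$. Then the first inclusion is not balanced, so the second has no infinite summand. Hence, for almost all $y_2$, neither $e$ nor $f_{2,y_2}$ is properly infinite. Apply Lemma \ref{Dim}, with the indices exchanged, to the fibres of (\ref{loc2}). On a non-null set of points $(y_1,y_2)$ with $f_{1,y_1}\not\sim e$, each $f_{i,y_i}$ has a unique ratio $t_i(y_i)$ to $e$, and
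$$
t_1(y_1)t_2(y_2)=1,\qquad t_1(y_1)\ne1.
$$
The partial functions $t_i$ are measurable, since by (\ref{mod}) their graphs are analytic. Only countably many level sets of $t_1$ are non-null. So Fubini's theorem gives $t\ne1$ for which both $\{t_1=t\}$ and $\{t_2=1/t\}$ are non-null. Cutting $v_1$ and $v_2$ by these sets shows that $t\in\Lambda_1$ and $1/t\in\Lambda_2$. As $\Lambda_2=\Lambda_2^{-1}$, this contradicts the failure of (b).
\end{proof}

\begin{corollary}\label{ExpUniv}
An expected inclusion $B\subseteq M$ is universal if and only if it is balanced and has no infinite summand. It is balanced if and only if it satisfies \textup{(\ref{GN})} with $\CC\subseteq\BB$. In particular, when $M$ is finite, this one instance of \textup{(\ref{GN})} implies all others.
\end{corollary}
\begin{proof}
By Lemma \ref{ExpSplit} and Theorem \ref{Test}, universality is equivalent to (C2) and (C3). Condition (C3) is (\ref{GN}) for $\CC\subseteq\BB$. By (F2) and Lemma \ref{Bal}, it holds exactly when the inclusion is balanced. Condition (C2) excludes infinite summands, as we saw by taking $T=\id$.

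Conversely, suppose that the inclusion is balanced and that (C2) fails. Select a field of stable arrows $x\to Tx$ with moduli $t(x)\neq1$ on a non-null set. Almost all of them also have modulus $1$. So $C_{Tx}$ is properly infinite for these $x$, and there is an infinite summand.
\end{proof}

We finish by spelling out the finite dimensional case.

\begin{example}
Let $B\subseteq M$ be finite dimensional. For each simple summand $j$ of $B$, let $m_j$ be the vector of its multiplicities in the simple summands of $M$. There is a stable arrow $j\to k$ exactly when $m_j$ and $m_k$ have the same support, and it has modulus $t$ exactly when $m_j=tm_k$. Thus
$$
\Lambda=\{t\ne1:m_j=tm_k\text{ for some }j,k\},
$$
and the inclusion is universal precisely when any two vectors $m_j,m_k$ with the same support are equal. The matrix inclusion in Example \ref{Ex} has $\Lambda=\{1/2,2\}$. So it satisfies (\ref{GN}) with an inclusion $B_2\subseteq M_2$ of finite von Neumann algebras if and only if $2\notin\Lambda_2$.
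\end{example}

\end{document}
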